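\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}

\title{The Rankin constants of the algebraic numbers\\ from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rankin constant $\gamma_{n,k}$ is the best constant in the theorem that a
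lattice of rank $n$ has a sublattice of rank $k$ with small determinant. Its
analogue over the field of all algebraic numbers was computed by Gaudron and
R\'emond when $k=1$. We compute it for all $n$ and $k$; for example,
$\gamma_{4,2}(\Qbar)=e^{43/30}$. More generally, we compute the Hermite constant
over $\Qbar$ of every flag variety of a split semisimple group. In each case the
logarithm is a rational number, which can be read from the Gram determinants of
Weyl modules. The main step is a construction of Hermitian lattices that are
stable in any prescribed finite list of irreducible representations.
\end{abstract}

Rankin \cite{Rankin} generalized Hermite's problem of the shortest vector in a
lattice by asking for the sublattice of rank $k$ with the least determinant.
The resulting constants $\gamma_{n,k}$ are known in only a handful of cases
\cite{Rankin,SWO}. Thunder \cite{Thunder} defined them over number fields, and
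Watanabe \cite{Watanabe} placed them in a family of Hermite constants indexed by
the dominant weights of a reductive group. Over a number field these constants
depend on the discriminant. Roy and Thunder \cite{RT} discovered that the
dependence disappears if the small subspace may be defined over any finite
extension. This is their absolute Siegel lemma, and it raises the problem of
finding the best constants $\gamma_{n,k}(\Qbar)$ in it.

For lines the problem is solved. Zhang's theorem on successive minima
\cite{Zhang} gives an upper bound \cite{DP}, and Gaudron and R\'emond \cite{GR}
proved that
$$\gamma_{n,1}(\Qbar)=\exp(\cH_n-1),\qquad \cH_n=1+\frac12+\cdots+\frac1n .$$
Duality gives the same value for hyperplanes. For the other Rankin constants
there are inequalities, such as $\gamma_{n,k}\le\gamma_{n,1}^k$ (see the survey
\cite{Gaudron}), but we know of no earlier evaluation of $\gamma_{n,k}(\Qbar)$
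with $2\le k\le n-2$. Here we evaluate all of them. We replace the search for
one small subspace by the determinant of a large irreducible representation, and
we construct spaces for which this replacement loses nothing in the limit.

\begin{theorem}\label{thrankin}
Let $0<k<n$. For $0\le b<k$, let $f_b(z)$ be the polynomial of degree less than
$n$ which is divisible by $z^{n-k}$ and congruent to $(z-1)^b$ modulo $(z-1)^k$.
Let $M(s)$ be the $k\times k$ matrix with entries $f_b^{(a)}(1-s)/a!$, where
$0\le a,b<k$, and put
\begin{equation}\label{ephi}
\Phi(s)=n\tr M(s)-k-\tr M(s)\,\tr M(-s)+\tr\bigl(M(s)M(-s)\bigr).
\end{equation}
Then
$$\log\gamma_{n,k}(\Qbar)=\int_0^1\Phi(s)\log\frac1s\,ds,$$
which is a rational number. In particular,
$$\log\gamma_{n,2}(\Qbar)
 =2\cH_n-2-\frac1{n-1}\left(\frac{4^{n-1}}{\binom{2n-2}{n-1}}-1\right).$$
\end{theorem}

Theorem~\ref{thrankin} is the Grassmannian case of Theorem~\ref{thmain}, which
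evaluates the analogue over $\Qbar$ of Watanabe's constant for every split
semisimple group and every dominant weight. The method says nothing about the
constants of a fixed number field, and we do not know whether the suprema over
$\Qbar$ are attained.

The answer is in each case the normalized height of a flag variety. These
heights are not new: they were computed by Maillot \cite{Maillot} and Tamvakis
\cite{Tamvakis} with arithmetic Schubert calculus, and in general by Kaiser and
K\"ohler \cite{KK}, who also found their connection with Jantzen's sum formula.
That they are upper bounds is a direct application of Zhang's theorem. Our
contribution is the matching lower bound. It rests on
Proposition~\ref{pstable}, an arithmetic counterpart of the vector bundle on a
curve, all of whose symmetric powers are stable, that underlies Mumford's example
of a strictly nef divisor which is not ample \cite[I.10]{Hartshorne}.

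\section{Preliminaries}

\subsection{Adelic spaces and their heights}

Let $K\subset\Qbar$ be a number field. For each place $v$ of $K$, we use the
absolute value on $\overline K_v$ that extends the usual real or $p$-adic one on
$\Q$, and we put $d_v=[K_v:\Q_v]/[K:\Q]$. The standard norm on
$\overline K_v^{\,n}$ is the Hermitian norm if $v$ is archimedean and the maximum
norm otherwise. An \emph{adelic space} $E$ over $K$ is an $n$-dimensional vector
space with a norm $\|\cdot\|_v$ on each $E\otimes\overline K_v$ such that, for
some basis and some $g\in\GL_n(\A_K)$, $\|x\|_v$ is the standard norm of $g_vx$.
(These are the rigid adelic spaces of \cite{GR,Gaudron}; equivalently, they are
Hermitian lattices over $\cO_K$.) Duals, exterior powers, and extensions of
scalars of adelic spaces are adelic spaces.

Let $W\subset E\otimes\Qbar$ be a subspace defined over a finite extension $L$
of $K$, and let $u$ be its Pl\"ucker vector, the wedge product of a basis. The
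\emph{height} of $W$ is
$$h(W)=\sum_w d_w\log\|u\|_w,$$
where $w$ runs over the places of $L$. It depends neither on the basis nor on
$L$, and $h(0)=0$. The height of a non-zero vector is that of the line that it
spans. The Rankin constants of $\Qbar$ are defined by
\begin{equation}\label{erankin}
\frac12\log\gamma_{n,k}(\Qbar)=\sup_E\ \inf_W\ \Bigl(h(W)-\frac kn h(E)\Bigr),
\end{equation}
where $E$ runs over $n$-dimensional adelic spaces over all number fields and $W$
runs over $k$-dimensional subspaces of $E\otimes\Qbar$. If both are restricted
to be defined over $\Q$, this is Rankin's original definition.

We need two standard properties of heights \cite{Gaudron}. The first is
Northcott's theorem: only finitely many subspaces of $E\otimes\Qbar$ have height
below a given bound and a field of definition of degree below a given bound. The
second is submodularity:
$$h(W+W')+h(W\cap W')\le h(W)+h(W').$$
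Following Stuhler \cite{Stuhler} and Grayson \cite{Grayson}, we call $E$
\emph{stable} if $h(W)/\dim W>h(E)/\dim E$ for every proper, non-zero subspace
$W$ defined over $K$. The next lemma is the usual descent argument for their
canonical filtration.

\begin{lemma}\label{ldescent}
If $E$ is stable, then every line in $E\otimes\Qbar$ has height at least
$h(E)/\dim E$.
\end{lemma}

\begin{proof}
Let $L/K$ be a finite Galois extension over which the line is defined. By
Northcott's theorem, $h(W)/\dim W$ attains a minimum $\theta$ among non-zero
subspaces defined over $L$. The function $h(W)-\theta\dim W$ is non-negative and
submodular, so the subspaces on which it vanishes are closed under sums. The
largest of them is Galois-invariant, hence defined over $K$. By stability it is
$E$, so $\theta=h(E)/\dim E$.
\end{proof}

\subsection{Weyl modules and their twists}\label{sweyl}

Let $G$ be a split, simply connected, semisimple group over $\Z$ of rank $\ell$.
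Its Lie algebra is generated by $\ell$ copies of $\mathrm{sl}(2)$, with Chevalley
generators $X_i,Y_i,H_i$. For a dominant weight $\lambda$, let $V_\lambda$ be
the irreducible representation over $\Q$ with highest weight vector $e_\lambda$.
The \emph{Weyl module} $\Gamma_\lambda\subset V_\lambda$ is the lattice generated
from $e_\lambda$ by the divided powers $Y_i^j/j!$. The \emph{contravariant form}
is the symmetric bilinear form for which $e_\lambda$ has length $1$ and $X_i$ is
adjoint to $Y_i$. It is positive definite, it is integer-valued on
$\Gamma_\lambda$, and its Hermitian extension is invariant under the compact form
$G_c\subset G(\C)$. The lattice and the form make $V_\lambda$ an adelic space
over $\Q$. We define
$$\delta(\lambda)=\frac{h(V_\lambda)}{\dim V_\lambda}
 =\frac{\log\det\Gamma_\lambda}{2\dim V_\lambda},$$
where $\det\Gamma_\lambda$ is the determinant of a Gram matrix.

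For $g\in G(\A_K)$, the \emph{twist} $V_{\lambda,g}$ is the adelic space
$V_\lambda\otimes K$ with the norms $\|g_vx\|_v$. We write $h_g$ for its height
function, and $h$ for the untwisted one. Since $G$ acts with determinant $1$,
\begin{equation}\label{etwist}
h_g(V_\lambda)=h(V_\lambda).
\end{equation}
The minimum of a twist and the (logarithmic) \emph{Hermite constant} of
$\lambda$ over $\Qbar$ are
$$\mu(\lambda,g)=\inf_{\sigma\in G(\Qbar)}h_g(\sigma e_\lambda),\qquad
c(\lambda)=\sup_K\ \sup_{g\in G(\A_K)}\mu(\lambda,g).$$

At each place $w$, the Iwasawa decomposition expresses $g_w\sigma$ as $\kappa b$,
where $\kappa$ lies in $G(\cO_w)$ or in $G_c$ and $b$ lies in the Borel subgroup.
Thus $\|g_w\sigma e_\lambda\|_w=|\lambda(b)|_w$, and $h_g(\sigma e_\lambda)$ is
additive in $\lambda$. It follows that
\begin{equation}\label{eadd}
\mu(m\lambda,g)=m\,\mu(\lambda,g),\qquad
\mu(\lambda+\lambda',g)\ge\mu(\lambda,g)+\mu(\lambda',g).
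\end{equation}

If $G=\SL_n$ and $\lambda$ is the fundamental weight $\omega_k$, then
$\Gamma_\lambda=\bigwedge^k\Z^n$ with its standard form, and the vectors
$\sigma e_\lambda$ are the Pl\"ucker vectors of the $k$-dimensional subspaces. We
claim that
\begin{equation}\label{egamma}
\log\gamma_{n,k}(\Qbar)=2c(\omega_k).
\end{equation}
It suffices to show that in \eqref{erankin} the matrix $g$ that defines $E$ may be
taken to have determinant $1$. Outside a finite set $S$ of places we can replace
$g_v$ by $1$. By weak approximation there is an $a\in K^\times$ such that
$(\det g_v)/a$ is an $n$th power in $K_v$ for each $v\in S$. After adjoining
$a^{1/n}$ to $K$, we can divide each $g_v$ by an $n$th root of its determinant.
None of these changes affects $h(W)-\frac knh(E)$.

\section{The evaluation}

Let $\rho$ be half the sum of the positive roots of $G$, and let $N$ be their
number. Define two polynomials on the real span of the weights:
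\begin{align*}
\Delta(x)&=\prod_{\alpha>0}\langle x,\alpha^\vee\rangle,\\
F(x)&=\frac12\sum_{\alpha>0}\langle x,\alpha^\vee\rangle
 \int_0^1\Delta\bigl(x-s\langle x,\alpha^\vee\rangle\alpha\bigr)\log\frac1s\,ds .
\end{align*}
They are homogeneous of degrees $N$ and $N+1$. They have rational coefficients,
because
\begin{equation}\label{emoment}
\int_0^1s^j\log\frac1s\,ds=\frac1{(j+1)^2}.
\end{equation}

\begin{theorem}\label{thmain}
For every dominant weight $\lambda$,
$$c(\lambda)=\lim_{m\to\infty}\frac{\delta(m\lambda)}m
 =\lim_{\epsilon\to0}\frac{F(\lambda+\epsilon\rho)}{\Delta(\lambda+\epsilon\rho)} .$$
In particular, $c(\lambda)$ is rational.
\end{theorem}

The case $\lambda=0$ is trivial, so we assume that $\lambda\ne0$. We first
estimate the determinant, and then prove the upper and lower bounds in turn.

\subsection{The Gram determinant}

For $G=\SL_2$, the basis $Y^je_m/j!$ of $\Gamma_m$ is orthogonal with squared
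lengths $\binom mj$, so that
$$\log\det\Gamma_m=\sum_{j=0}^m\log\binom mj=-\sum_{\nu=1}^{m}(m+1-2\nu)\log\nu .$$
In general there is one sum of this kind for each positive root. Jantzen's sum
formula \cite[II.8.17--8.19]{Jantzen}, after taking dimensions, states that for
every prime $p$,
$$\operatorname{ord}_p\det\Gamma_\lambda=
 -\sum_{\alpha>0}\ \sum_{0<\nu<\langle\lambda+\rho,\alpha^\vee\rangle}
 \operatorname{ord}_p(\nu)\,\frac{\Delta(\lambda+\rho-\nu\alpha)}{\Delta(\rho)} .$$
Abbreviate
$$x=\lambda+\rho,\qquad a_\alpha=\langle x,\alpha^\vee\rangle,\qquad
Q_\alpha(s)=\frac{\Delta(x-s\alpha)}{\Delta(x)}
 =\prod_{\beta>0}\Bigl(1-s\,\frac{\langle\alpha,\beta^\vee\rangle}{a_\beta}\Bigr).$$
Since $\dim V_\lambda=\Delta(x)/\Delta(\rho)$, multiplying by $\log p$ and summing
over $p$ gives
\begin{equation}\label{ejantzen}
2\delta(\lambda)=-\sum_{\alpha>0}\ \sum_{\nu=1}^{a_\alpha-1}Q_\alpha(\nu)\log\nu .
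\end{equation}
The polynomials $Q_\alpha$ have two useful properties. Their coefficients are
bounded independently of $\lambda$, because each $a_\beta\ge1$. They also satisfy
\begin{equation}\label{eanti}
Q_\alpha(a_\alpha-s)=-Q_\alpha(s),
\end{equation}
because $\Delta$ changes sign under the reflection in $\alpha$.

\begin{lemma}\label{lasym}
As $\lambda$ runs over the dominant weights,
$$\delta(\lambda)=\frac{F(\lambda+\rho)}{\Delta(\lambda+\rho)}
 +O\bigl(\log(2+|\lambda|)\bigr).$$
\end{lemma}

\begin{proof}
Fix $\alpha$, write $a=a_\alpha$ and $Q=Q_\alpha$, and let $f(s)=Q(s)\log s$. The
polynomial $Q$ and its derivatives are bounded at $0$ and $1$, and by
\eqref{eanti} also at $a$. Hence $f$ and its derivatives of order at most $N+1$
are $O(\log(1+a))$ at $1$ and at $a$. Since $\deg Q\le N$, we also have
$f^{(N+2)}(s)=O(s^{-2})$ for $s\ge1$. The Euler--Maclaurin formula on $[1,a]$,
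together with $\int_0^1f=O(1)$, gives
$$\sum_{\nu=1}^{a-1}f(\nu)=\int_0^af(s)\,ds+O(\log(1+a)).$$
By \eqref{eanti}, $\int_0^aQ=0$, so that
$$-\int_0^af(s)\,ds=a\int_0^1Q(as)\log\frac1s\,ds .$$
Now sum over $\alpha$ in \eqref{ejantzen}.
\end{proof}

By homogeneity, the lemma implies that
\begin{equation}\label{elimit}
\frac{\delta(m\lambda)}m=\frac{F(\lambda+\rho/m)}{\Delta(\lambda+\rho/m)}+o(1).
\end{equation}

\subsection{The height of a flag variety}

We use two theorems of Arakelov geometry. Let $\cX$ be a smooth projective scheme
over $\cO_K$ with geometrically connected fibers of dimension $d$. Let $\cL$ be an
ample line bundle on $\cX$ with smooth, positively curved metrics at the
archimedean places. The \emph{normalized height} of $\cX$ is
$$\hat h=\frac{\widehat{\deg}\;\hat c_1(\cL)^{d+1}}{(d+1)\,[K:\Q]\,\deg\cL_K}.$$
Make $H^0(\cX,\cL^m)$ an adelic space by means of the $L^2$ norms for fixed smooth
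volume forms. The arithmetic Hilbert--Samuel theorem \cite{GS} states that
\begin{equation}\label{ehs}
\lim_{m\to\infty}\frac{-h\bigl(H^0(\cX,\cL^m)\bigr)}
 {m\cdot\operatorname{rank}H^0(\cX,\cL^m)}=\hat h .
\end{equation}
Zhang's theorem on successive minima \cite[Theorem 5.2]{Zhang} implies that
\begin{equation}\label{ezhang}
\inf_{y\in\cX(\Qbar)}h_{\cL}(y)\le\hat h,
\end{equation}
where $h_\cL$ is the absolute logarithmic height given by $\cL$.

Let $g\in G(\A_K)$. The minimum $\mu(\lambda,g)$ does not change if we multiply $g$
on the right by an element of $G(K)$, or on the left by an element of
$\prod_{v\nmid\infty}G(\cO_v)$. By strong approximation, we may therefore assume
that $g_v=1$ at all finite places. Let $P$ be the stabilizer of the line through
$e_\lambda$, and let $\cX$ be the flag scheme $G/P$ over $\cO_K$. Let $\cL$ be the
ample line bundle whose dual has the line through $\sigma e_\lambda$ as its fiber
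at $\sigma P$. We give $\cL$ the Fubini--Study metrics that come from
$V_{\lambda,g}$. Then $h_\cL(\sigma P)=h_g(\sigma e_\lambda)$, so the left side of
\eqref{ezhang} is $\mu(\lambda,g)$.

The module $H^0(\cX,\cL^m)$ is dual to $\Gamma_{m\lambda}\otimes\cO_K$
\cite[II.8]{Jantzen}. At an archimedean place $v$, use the probability measure on
$\cX(\C)$ which is invariant under $g_v^{-1}G_cg_v$. By Schur orthogonality, the
$L^2$ norm is $(\dim V_{m\lambda})^{-1/2}$ times the norm dual to that of
$V_{m\lambda,g}$. Together with \eqref{etwist}, this shows that
$$\frac{-h\bigl(H^0(\cX,\cL^m)\bigr)}{\operatorname{rank}H^0(\cX,\cL^m)}
 =\delta(m\lambda)+\frac12\log\dim V_{m\lambda}.$$
The last term is $O(\log m)$. By \eqref{ehs}, the limit
$$\tau(\lambda)=\lim_{m\to\infty}\frac{\delta(m\lambda)}m$$
exists and equals $\hat h$, which is therefore the same for every twist. By
\eqref{elimit}, the rational function
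$F(\lambda+\epsilon\rho)/\Delta(\lambda+\epsilon\rho)$ has no pole at
$\epsilon=0$, and its value there is $\tau(\lambda)$. This is the second equality
in Theorem~\ref{thmain}. Finally, \eqref{ezhang} becomes the upper bound:

\begin{proposition}\label{pupper}
For every number field $K$ and every $g\in G(\A_K)$, we have
$\mu(\lambda,g)\le\tau(\lambda)$.
\end{proposition}

\subsection{Stable twists}

The untwisted space is far from extremal, since $h(e_\lambda)=0$. We will raise
the heights of all rational subspaces by stretching in opposite directions at
different archimedean places. The stretching can lower the heights of irrational
subspaces, so we choose the field last, in such a way that those heights are very
large to begin with.

\begin{proposition}\label{pstable}
For every finite set $\Lambda$ of dominant weights, there exist a number field
$K$ and an element $g\in G(\A_K)$ such that $V_{\lambda,g}$ is stable for all
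$\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
In this proof, a \emph{subspace} is a proper, non-zero subspace $W$ of one of the
$V_\lambda$ with $\lambda\in\Lambda$, over some field. Its Pl\"ucker vector lies in
one of finitely many exterior powers $\bigwedge^rV_\lambda$. Choose a number $T$
larger than all of the corresponding numbers $r\delta(\lambda)$. By
\eqref{etwist}, it suffices to arrange that $h_g(W)\ge T$ for every subspace $W$
defined over $K$.

Let $\xi_1,\dots,\xi_{2\ell}$ be the elements $H_i$ and $X_i+Y_i$. They generate
the Lie algebra of $G$, because $[H_i,X_i+Y_i]=2(X_i-Y_i)$. They are self-adjoint
on each $\bigwedge^rV_\lambda$. Their eigenvalues are integers, because $X_i+Y_i$ is
conjugate to $H_i$ in the $i$th copy of $\mathrm{sl}(2)$. Let $B$ bound the
absolute values of all of these eigenvalues.

Let $\xi$ be one of the $\xi_j$, and let $u=\sum_au_a$ be the decomposition of a
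complex unit vector into eigenvectors, with $\xi u_a=au_a$. Put
$$q(\xi,u)=\sum_{a>b}\|u_a\|^2\|u_b\|^2 .$$
For $t\ge0$ we have the following form of the convexity used by Kempf and Ness
\cite{KN}:
\begin{equation}\label{ecosh}
\|e^{t\xi}u\|^2\,\|e^{-t\xi}u\|^2
 =\sum_{a,b}\cosh\bigl(2t(a-b)\bigr)\|u_a\|^2\|u_b\|^2
 \ge\max\bigl(1,\ e^{2t}q(\xi,u)\bigr).
\end{equation}
Suppose that $u$ is the Pl\"ucker vector of a complex subspace $W$. If
$q(\xi,u)=0$, then $u$ is an eigenvector of $\xi$, so that $\xi W\subset W$. Since
$V_\lambda$ is absolutely irreducible, this cannot happen for all of the $\xi_j$.
The unit Pl\"ucker vectors form a compact set, so there is an $\eta>0$ such that
$\max_jq(\xi_j,u)\ge\eta$ for all of them. Multiplying the inequalities
\eqref{ecosh}, we obtain
\begin{equation}\label{estretch}
\sum_{j=1}^{2\ell}\bigl(\log\|e^{t\xi_j}u\|+\log\|e^{-t\xi_j}u\|\bigr)
 \ge t+\frac12\log\eta .
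\end{equation}

Fix a prime $D>8\ell$, and then fix $t\ge0$ such that
$\frac2D(t+\frac12\log\eta)\ge T$. By Northcott's theorem, only finitely many
subspaces over $\Qbar$ have a field of definition of degree $D$ and untwisted
height at most $T+Bt$. The fields $\Q(p^{1/D})$, for $p$ prime, are distinct and
have degree $D$. Choose one of them, $K$, which is not the field of definition of
any of these finitely many subspaces. It has $(D-1)/2\ge4\ell$ complex places. Let
$g$ be equal to the $4\ell$ elements $e^{\pm t\xi_j}\in G(\R)$ at $4\ell$ of these
places, and to $1$ at all other places.

Let $W$ be a subspace defined over $K$. Since $D$ is prime, its field of
definition is either $\Q$ or $K$. In the first case $h(W)\ge0$, because the
contravariant form is integral. Moreover, $W$ has the same Pl\"ucker vector at
every complex place, and each such place has weight $d_v=2/D$. By
\eqref{estretch},
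$$h_g(W)\ge h(W)+\frac2D\Bigl(t+\frac12\log\eta\Bigr)\ge T .$$
In the second case $h(W)>T+Bt$ by the choice of $K$. The twist changes the
logarithm of each archimedean norm by at most $Bt$, and the archimedean weights
$d_v$ sum to $1$. Therefore $h_g(W)\ge h(W)-Bt>T$.
\end{proof}

If $V_{m\lambda,g}$ is stable, then Lemma~\ref{ldescent} applies to each of the
vectors $\sigma e_{m\lambda}$. By \eqref{etwist} and \eqref{eadd},
\begin{equation}\label{elower}
\mu(\lambda,g)=\frac{\mu(m\lambda,g)}m\ge\frac{\delta(m\lambda)}m .
\end{equation}
Proposition~\ref{pstable} provides such a $g$ for every $m$. Letting $m\to\infty$,
we find that $c(\lambda)\ge\tau(\lambda)$. With Proposition~\ref{pupper}, this
completes the proof of Theorem~\ref{thmain}.

\begin{remark}
The degree $D$ depends only on the rank of $G$. Thus the constants over $\Qbar$ are
approached by free lattices over number fields of one fixed degree.
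\end{remark}

\section{Grassmannians}

By \eqref{egamma} and Theorem~\ref{thmain}, $\log\gamma_{n,k}(\Qbar)$ is the limit
of $2\delta(m\omega_k)/m$ for $G=\SL_n$. (The rank of the lattice
$\Gamma_{m\omega_k}$ is the number of plane partitions in a
$k\times(n-k)\times m$ box.) The weight $\omega_k$ usually lies on several walls,
and the terms of $F/\Delta$ then have poles that cancel. We avoid them by summing
over the roots in \eqref{ejantzen} before taking the limit.

The weight $x=m\omega_k+\rho$ has coordinates $x_i=m+n-i$ for $i\le k$ and
$x_i=n-i$ for $i>k$. The positive roots are indexed by the pairs $i<j$, with
$a_{ij}=x_i-x_j$, and $\Delta$ is the Vandermonde determinant. By \eqref{eanti},
$\sum_{\nu=1}^{a_{ij}-1}Q_{ij}(\nu)=0$, so we may replace $\log\nu$ by
$\log(\nu/m)$ in \eqref{ejantzen}. We keep the terms with $i\le k<j$ and
$\nu\le m$. There are $O(1)$ other terms, and in each of them either $\nu<n$ or
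$a_{ij}-\nu<n$, so that $Q_{ij}(\nu)=O(1)$. Therefore
\begin{equation}\label{eriemann}
2\delta(m\omega_k)=\sum_{\nu=1}^m\Phi_m\Bigl(\frac\nu m\Bigr)\log\frac m\nu+O(\log m),
\qquad \Phi_m(s)=\sum_{i\le k<j}Q_{ij}(ms).
\end{equation}

Let $\varphi_1,\dots,\varphi_n$ be the Lagrange basis of the polynomials of degree
less than $n$ for the nodes $z_i=x_i/m$. For any $y_1,\dots,y_n$,
$$\frac{\Delta(y_1,\dots,y_n)}{\Delta(z_1,\dots,z_n)}=\det\bigl(\varphi_b(y_a)\bigr).$$
If only two nodes are moved, the determinant reduces to a $2\times2$ minor:
$$Q_{ij}(ms)=\varphi_i(z_i-s)\varphi_j(z_j+s)-\varphi_j(z_i-s)\varphi_i(z_j+s).$$
The numbers $\varphi_b(z_a+s)$ are the matrix entries, in the Lagrange basis, of
the shift operator $S_sf(z)=f(z+s)$. Let $\Pi_m$ be the projection onto the span of
$\varphi_1,\dots,\varphi_k$ along the span of $\varphi_{k+1},\dots,\varphi_n$.
Summing over $i\le k<j$, we obtain
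$$\Phi_m(s)=\tr(\Pi_mS_{-s})\,\tr\bigl((1-\Pi_m)S_s\bigr)
 -\tr\bigl(\Pi_mS_{-s}(1-\Pi_m)S_s\bigr).$$

The image of $\Pi_m$ consists of the multiples of $\prod_{j>k}(z-z_j)$, and its
kernel consists of the multiples of $\prod_{i\le k}(z-z_i)$. As $m\to\infty$, these
two polynomials tend to the coprime polynomials $z^{n-k}$ and $(z-1)^k$. Hence
$\Pi_m$ tends to the projection $\Pi$ onto the multiples of $z^{n-k}$ along the
multiples of $(z-1)^k$. The polynomials $f_b$ of Theorem~\ref{thrankin} are a basis
of the image of $\Pi$, and the coordinates of $\Pi f$ in this basis are
$f^{(a)}(1)/a!$. Thus $M(s)$ is the matrix of $\Pi S_{-s}$ on the image of $\Pi$.
Since $\tr S_s=n$ and $S_{-s}S_s=1$, the polynomials $\Phi_m$, whose degrees are
bounded, converge coefficient by coefficient to
$$\tr M(s)\,\bigl(n-\tr M(-s)\bigr)-k+\tr\bigl(M(s)M(-s)\bigr)=\Phi(s).$$
After division by $m$, the sum in \eqref{eriemann} is a Riemann sum, and it tends
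to $\int_0^1\Phi(s)\log(1/s)\,ds$. This proves the general formula in
Theorem~\ref{thrankin}.

For the special cases, we use the integral
$$\int_0^1(1-s)^{r-1}\log\frac1s\,ds=\frac{\cH_r}r .$$
If $k=1$, then $M(s)=(1-s)^{n-1}$ and $\Phi(s)=n(1-s)^{n-1}-1$, and we recover the
value $\cH_n-1$ of Gaudron and R\'emond. If $k=2$, put $r=n-2$. Then
$f_0=z^r(1-r(z-1))$ and $f_1=z^r(z-1)$, so that
$$M(s)=(1-s)^{r-1}\begin{pmatrix}(1-s)(1+rs)&-s(1-s)\\ r(r+1)s&1-(r+1)s\end{pmatrix}.$$
Substituting in \eqref{ephi},
$$\Phi(s)=2n(1-s)^r-nrs^2(1-s)^{r-1}-2-2\frac d{ds}\bigl(s(1-s^2)^r\bigr).$$
The first two terms contribute $2\cH_n+1/(n-1)$ to the integral, and the third
contributes $-2$. Integrating by parts, the last term contributes
$$-2\int_0^1(1-s^2)^{n-2}\,ds=-\frac{4^{n-1}}{(n-1)\binom{2n-2}{n-1}} .$$
This finishes the proof of Theorem~\ref{thrankin}. It shows that the inequality
$\gamma_{n,2}\le\gamma_{n,1}^2$ is strict over $\Qbar$, and that the logarithms of
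its two sides differ by $\sqrt{\pi/n}+O(1/n)$.

Up to duality, the first case not covered by these two formulas is $n=6$ and
$k=3$, where
$$\Phi(s)=9-54s+72s^2+72s^3-180s^4-36s^5+168s^6-54s^8 .$$
With \eqref{emoment}, we obtain the following values of $\log\gamma_{n,k}(\Qbar)$:
$$\begin{array}{c|ccccc}
 & n=2 & n=3 & n=4 & n=5 & n=6\\ \hline
k=1 & 1/2 & 5/6 & 13/12 & 77/60 & 29/20\\
k=2 & & 5/6 & 43/30 & 799/420 & 1441/630\\
k=3 & & & 13/12 & 799/420 & 269/105
\end{array}$$

\section{Other weights and other groups}

The twists of Proposition~\ref{pstable} serve many weights at once, and this
relates the different constants to each other.

\begin{theorem}
There is a sequence of twists $g_1,g_2,\dots$ such that
$\mu(\lambda,g_j)\to c(\lambda)$ for every dominant weight $\lambda$. Consequently
$$c(\lambda+\lambda')\ge c(\lambda)+c(\lambda').$$
\end{theorem}

\begin{proof}
List the dominant weights, and choose $g_j$ so that the twisted representation is
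stable for each of the first $j$ of them. By \eqref{elower},
$\liminf_j\mu(\lambda,g_j)\ge\delta(m\lambda)/m$ for every $m$, while
$\mu(\lambda,g_j)\le c(\lambda)$ by definition. The first claim now follows from
Theorem~\ref{thmain}, and the second follows from \eqref{eadd}.
\end{proof}

In particular, one sequence of $n$-dimensional adelic spaces approaches all of the
Rankin constants $\gamma_{n,k}(\Qbar)$ together. The inequality can be strict. For
$G=\SL_3$, we have $\Delta(\rho)=2$ and $F(\rho)=41/24$, so that
$$c(\omega_1+\omega_2)=\frac{41}{48}>\frac56=c(\omega_1)+c(\omega_2).$$
Far along the sequence, then, a line of nearly minimal height never lies in a plane
of nearly minimal height.

The other classical groups give sharp Siegel lemmas for isotropic subspaces. For
example, if $G=\Sp_4$, then $h_g(\sigma e_{\omega_2})$ is the height of a
Lagrangian plane, and Theorem~\ref{thmain} gives $c(\omega_2)=17/24$. Thus, for
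every $\epsilon>0$, every adelic space defined by a matrix in $\Sp_4(\A_K)$ has a
Lagrangian plane over $\Qbar$ of height less than $17/24+\epsilon$, and $17/24$
cannot be replaced by a smaller number.

\end{document}
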